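# Divergence of stochastic finite-size spiking-neuron networks: Exact exponent, certificates and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study runaway excitation in finite networks of nonlinear Hawkes neurons with exponential nonlinearity and absolute refractory period $\tau$. It is currently predicted by mean-field and quasi-renewal approximations that carry no guarantee. For networks of any size with signed filters, under a relative refractoriness condition, we prove that the probability of divergence is $\exp(-(B+o(1))/\tau^2)$ as $\tau\to0$, where $B$ is the value of an explicit variational problem. We also give a certificate that bounds this probability at any fixed $\tau$ and over any simulation length. For excitatory networks with exponential self-inhibition and arbitrary delays, it holds up to the true threshold. Finally, we exhibit a pair of neurons that diverges with probability above 0.99, although the three best existing approximations declare it stable.

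## I. Introduction

Nonlinear Hawkes processes (NHPs), fitted as point-process generalized linear models, are a standard description of recorded neuronal ensembles [2], [3]. When simulated, however, fitted models often run away to rates near the ceiling set by the refractory period. Quasi-renewal diagnostics for this behavior were developed for single neurons in [4], [5]. Todorov and Truccolo [1] extended them to networks (QR and QRMF) and compared them with mean-field (MF) and 1-loop [6] approximations. Their best predictor, QRMF, had sensitivity 66–100% and specificity 81–100% in simulations. None of these predictors has an error bound.

Rigorous theory has addressed other questions. The classical stability theorems [7] need a Lipschitz nonlinearity. Results for refractory networks [8] give stationarity, which also holds for a network saturated at 500 spikes/s. The closest work is by Bielecki et al. [9], who prove stability and exponential moments for one exponential neuron without refractory period whose filter lies below a step envelope.

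Here, we estimate the probability of divergence itself, as defined in [1]. Theorem 1 gives its exact exponential order. Theorem 2 gives a non-asymptotic bound, which extends the stability result of [9] to networks and strengthens exponential moments to Gaussian ones. Theorem 3 shows that the certificate behind this bound is sharp on a large class of networks. All results are analytical, and no simulations are reported.

## II. Methods

We consider $d$ neurons with conditional intensities

$$
\lambda_i(t)=b_i(t)e^{u_i(t)},\qquad u_i(t)=\nu_i+\sum_j\int_{(-\infty,t)}\eta_{ij}(t-s)\,dN_j(s). \tag{1}
$$

The filter $\eta_{ij}$ from neuron $j$ to neuron $i$ is bounded and may change sign. We set $b_i(t)=0$ if neuron $i$ fired in $[t-\tau,t)$. Otherwise $b_i(t)=1$, and we call the neuron *free*. Unless stated otherwise, the history is empty at time 0. Three remarks fix the setting.

First, given a window length $L\le T$ and $\rho\in(0,1)$, *divergence* is the event

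$$
D_T(\rho)=\{N_i(t-L,t]>\rho L/\tau\ \text{ for some } i \text{ and some } t\in[L,T]\}.
$$

The criterion of [1] is the case $\tau=2$ ms, $L=1$ s, $\rho=0.9$.

Second, filters typically last much longer than $\tau$ (200 ms against 2 ms in [1]). Our asymptotic statements therefore let $\tau\to0$ with the filters, baselines and $d$ fixed. Constants $c,C>0$ do not depend on $\tau$ and may change between lines. We write $x^\pm=\max(\pm x,0)$.

Third, we use the exponential supermartingale of a point process [10]. For predictable, locally bounded $f_i$,

$$
\mathbb E\exp\Big(\sum_i\int_0^t f_i\,dN_i-\sum_i\int_0^t(e^{f_i}-1)\lambda_i\,ds\Big)\le1. \tag{2}
$$

### A. Fluid barrier (FB)

In this subsection the filters are Lipschitz on $[0,T]$, and $\eta_{ij}(0)$ denotes the right limit. For a nondecreasing path $X$ with $X(0)=0$, define the drive

$$
U_i[X](t)=\sum_j\int_{[0,t)}\eta_{ij}(t-s)\,dX_j(s)=\sum_j\Big(\eta_{ij}(0)X_j(t-)+\int_0^t\eta_{ij}'(t-s)X_j(s)\,ds\Big) \tag{3}
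$$

and the action

$$
A(X)=\sum_i\int_0^T U_i[X]^-\,dX_i .
$$

The rescaled counts $X^\tau(t)=\tau N(0,t]$ satisfy $u_i=\nu_i+U_i[X^\tau]/\tau$.

A *fluid path* is an absolutely continuous $X$ with $X(0)=0$ and $x=X'\in[0,1]^d$. It is *admissible* if $x_i=1$ almost everywhere on $\{U_i[X]>0\}$. Thus a neuron may fire against a negative drive, at a cost, but must saturate under a positive one. The *barrier* is

$$
B_T(\rho)=\inf\{A(X):X\text{ admissible},\ X_i(t)-X_i(t-L)\ge\rho L\text{ for some } i \text{ and } t\in[L,T]\}.
$$

It is finite, because $x\equiv1$ is admissible. Our relative refractoriness condition is

$$
\eta_{ii}(0)+\sum_{j\ne i}\eta_{ij}(0)^+<0\quad\text{for all } i. \tag{R}
$$

It holds, for example, whenever auto-history filters start negative and cross-history filters start from zero.

**Theorem 1.** *For every network, $\limsup_{\tau\to0}\tau^2\log\mathbb P(D_T(\rho))\le-B_T(\rho)$. Under (R),*

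$$
\lim_{\tau\to0}\tau^2\log\mathbb P(D_T(\rho))=-B_T(\rho).
$$

*Proof.* Write $\|\cdot\|$ for the uniform norm on $[0,T]$. By (3), $U$ is Lipschitz in this norm. For a fluid path $X$, the function $U_i[X]^-$ is Lipschitz in time. Integration by parts then gives

$$
|A(X^\tau)-A(X)|\le C\|X^\tau-X\|. \tag{4}
$$

Each neuron fires at most $T/\tau+1$ times.

*Upper bound.* We may assume $B_T(\rho)>0$. Fix $B<B_T(\rho)$. In (2) take $f_i=(\nu_i-u_i)^+$. Then $(e^{f_i}-1)\lambda_i\le e^{\nu_i}$ and $\sum_i\int f_i\,dN_i=A(X^\tau)/\tau^2$. Taking instead $f_i=-1$ controls the integrated intensity. Markov's inequality gives

$$
\mathbb P(A(X^\tau)>B)\le Ce^{-B/\tau^2},\qquad 
\mathbb P\Big(\sum_i\int_0^T\lambda_i\,ds>\tau^{-3}\Big)\le e^{C/\tau-c/\tau^3}.
$$

It suffices to show that, for small $\tau$, every spike configuration in $D_T(\rho)$ belongs to one of these two events.

Suppose this fails along a sequence $\tau\to0$. Since $X_i^\tau(t)-X_i^\tau(s)\le t-s+\tau$, a subsequence converges uniformly to a fluid path $X$. This path has a window increment of at least $\rho L$, and $A(X)\le B$ by (4).

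Let $J$ be a compact interval on which $U_i[X]>0$. Eventually $u_i\ge c/\tau$ on $J$, so neuron $i$ is free in $J$ for a time at most $\tau^{-3}e^{-c/\tau}\to0$. Its refractory time in $J$ is at most the increment of $X_i^\tau$ over $J$, plus $\tau$. Hence $X_i$ increases by $|J|$ over $J$. So $X$ is admissible, contradicting $B<B_T(\rho)$.

*Lower bound.* Let $X$ be admissible, with $X_k(t_0+L)-X_k(t_0)\ge\rho L$. Fix a small $\varepsilon>0$ and put $\delta=\varepsilon^2$. Let $Y$ be the fluid path obtained from $X$ by replacing $x_k$ with $x_k+\varepsilon(1-x_k)$ on $[t_0,t_0+L]$. Then

$$
0\le Y_i(t)-X_i(t)\le\zeta(t):=\varepsilon L\,\mathbf 1\{t>t_0\}.
$$

Say that neuron $i$ *lags* at time $t$ if $X_i^\tau(t-)<Y_i(t)$. Let $\mathbb Q$ be the law of the network with intensities

$$
\lambda_i^{\mathbb Q}=b_i\max\{e^{u_i},\ \tau^{-2}\mathbf 1\{i\text{ lags}\}\}.
$$

Since $\lambda^{\mathbb Q}_i\ge\lambda_i$, the likelihood formula for point processes [10] gives

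$$
\frac{d\mathbb P}{d\mathbb Q}\ge\exp\Big(-\sum_i\int_0^T(2\log\tfrac1\tau-u_i)^+dN_i\Big)\ge\exp\Big(-\frac{A(X^\tau)+o(1)}{\tau^2}\Big). \tag{5}
$$

The following two events have $\mathbb Q$-probability tending to one.

- (a) Each neuron is both free and lagging for a total time at most $\sqrt\tau$. Indeed, the expectation of this time is at most $\tau^2(T/\tau+1)$.
- (b) No neuron $i$ fires while it is not lagging and $U_i[X^\tau]\le-\delta$. The expected number of such spikes is at most $Ce^{-\delta/\tau}$.

We work on their intersection. Below, $o(1)$ is deterministic for fixed $\varepsilon$, and $C$ does not depend on $\varepsilon$.

If $X_i^\tau(t)<Y_i(t)$, let $s<t$ be the supremum of earlier times at which $X_i^\tau\ge Y_i$. The neuron lags on $(s,t]$, and $X_i^\tau(s)\ge Y_i(s)$. Splitting this interval into free and refractory time gives $t-s\le\sqrt\tau+X_i^\tau(t)-X_i^\tau(s)+\tau$. Since $Y_i'\le1$, we obtain

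$$
X_i^\tau\ge Y_i-o(1)\quad\text{on }[0,T]. \tag{6}
$$

Put $E=X^\tau-X$ and $\bar E(t)=\max_i\sup_{s\le t}E_i(s)\ge0$. By (6), $E_i\ge-o(1)$. By (R), there is $\theta<1$ with $\sum_{j\ne i}\eta_{ij}(0)^+\le\theta|\eta_{ii}(0)|$ for all $i$. A spike of neuron $i$ at time $s$ is of one of three types.

1. The neuron lags. Then $E_i(s)\le\zeta(s)+\tau$.

2. It does not lag, and $U_i[X](s)\le\delta$. By (b), $U_i[X^\tau](s)-U_i[X](s)>-2\delta$. Expanding this difference by (3), and using $E_j\ge-o(1)$ where $\eta_{ij}(0)<0$, gives
$$
E_i(s)\le\theta\bar E(s)+C\delta+C\int_0^s\bar E+o(1).
$$

3. It does not lag, and $U_i[X](s)>\delta$. The compact set $\{U_i[X]\ge\delta\}$ meets only a finite number $m$ of components of $\{U_i[X]>0\}$, and $x_i=1$ on each of them. So $E_i$ increases by at most $m\tau$ over any interval containing only spikes of this type.

Going back from time $t$ to the last spike of type 1 or 2, or to time 0 if there is none, we get

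$$
\bar E(t)\le\zeta(t)+\theta\bar E(t)+C\delta+C\int_0^t\bar E+o(1).
$$

Gronwall's lemma yields $\bar E(t)\le C(\zeta(t)+\delta)+o(1)$. In particular, $\|E\|\le C\varepsilon+o(1)$ and $\bar E(t_0)\le C\varepsilon^2+o(1)$. With (6), for small $\varepsilon$ and then small $\tau$,

$$
X_k^\tau(t_0+L)-X_k^\tau(t_0)\ge\rho L+\varepsilon(1-\rho)L-C\varepsilon^2-o(1)>\rho L.
$$

Thus $D_T(\rho)$ occurs. By (4) and (5), $\liminf\tau^2\log\mathbb P(D_T(\rho))\ge-A(X)-C\varepsilon$. Let $\varepsilon\to0$ and take the infimum over $X$. ∎

### B. Deficit certificate (DC)

The cost in Theorem 1 is the total shortfall of the drive at spike times. Discounting this shortfall gives bounds at fixed $\tau\ge0$ that are uniform in time. For $\gamma>0$, $w_i\in(0,1]$ and $\sigma_i\in\mathbb R$, let

$$
z_i(t)=\int_{(-\infty,t]}e^{-2\gamma(t-s)}dN_i(s),\qquad
W_t=\sum_iw_i\int_{(-\infty,t]}e^{-2\gamma(t-s)}(\sigma_i+\nu_i-u_i(s))^+dN_i(s).
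$$

A *certificate* is a choice of these parameters and of $c_i\ge0$ such that

$$
W_t\ge\tfrac12\sum_ic_iz_i(t)^2 \tag{7}
$$

for every finite configuration of distinct spike times that respects the refractory period. This is a deterministic property of the filters.

**Theorem 2.** *Given a certificate, put $H=(2\gamma)^{-1}\sum_jw_je^{\nu_j+\sigma_j}$. If $\tau=0$, assume that all $c_i>0$. Then the process does not explode, and*

$$
\sup_{t\ge0}\mathbb E\exp\Big(\tfrac12\sum_ic_iz_i(t)^2\Big)\le e^H. \tag{8}
$$

*For any $h>0$, the probability that neuron $i$ fires at least $n$ spikes in some window of length $L$ within $[0,T]$ is at most*

$$
\lceil T/h\rceil\exp\Big(H-\frac{c_i\,n^2e^{-4\gamma h}}{2(1+2\gamma L)^2}\Big). \tag{9}
$$

*Proof.* In (2) take $f_i(s)=w_ie^{-2\gamma(t-s)}(\sigma_i+\nu_i-u_i(s))^+$. The prefactor lies in $(0,1]$, so convexity gives

$$
(e^{f_i}-1)\lambda_i\le w_ie^{-2\gamma(t-s)}e^{\nu_i+\sigma_i}.
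$$

Hence $\mathbb Ee^{W_t}\le e^H$, and (7) gives (8).

If $\tau=0$, apply this argument first to the process stopped at its $n$-th spike. If that spike occurs before $t$, then $\sum_iz_i(t)\ge ne^{-2\gamma t}$. The probability of this tends to zero as $n\to\infty$, which excludes explosion.

For (9), note that

$$
N_i(t-L,t]=z_i(t)-z_i(t-L)+2\gamma\int_{t-L}^tz_i\le(1+2\gamma L)\sup_{[0,T]}z_i .
$$

Between any time and the next multiple of $h$, $z_i$ loses at most a factor $e^{-2\gamma h}$. Apply Markov's inequality and (8) at these $\lceil T/h\rceil$ multiples. ∎

### C. Implementation

We give two ways of verifying (7). The first applies to filters of any shape. Write $\hat F(\omega)=\int e^{-\mathrm i\omega t}F(t)\,dt$.

**Proposition 1 (energy test).** *Let $F$ be a real, continuous, integrable matrix function with $F_{ij}(-t)=F_{ji}(t)$. Suppose that, for some $\alpha>0$ and $g_i\ge0$:*

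1. *$w_ie^{\gamma t}\eta_{ij}(t)\le-F_{ij}(t)$ for $t>0$ (only for $t>\tau$ if $i=j$);*
2. *$\hat F(\omega)\succeq\frac{2\alpha}{\alpha^2+\omega^2}\operatorname{diag}(g_i)$ for all $\omega$.*

*Then (7) holds with $\sigma_i=F_{ii}(0)/(2w_i)$ and $c_i=4\alpha\gamma g_i/(\alpha+\gamma)^2$.*

For fixed $\gamma$ and $\alpha$, both conditions are convex in $(w,F,g)$.

*Proof.* Take $t=0$ and $\mu_i(ds)=e^{\gamma s}dN_i(s)$. Dropping the positive part in $W_0$ gives

$$
W_0\ge\tfrac12\sum_iF_{ii}(0)z_i(0)-\sum_{i,j}\iint_{s'<s}w_ie^{\gamma(s-s')}\eta_{ij}(s-s')\,\mu_j(ds')\mu_i(ds).
$$

The first sum supplies the diagonal terms of the quadratic form of $F$. By condition 1, and then condition 2 with Fourier inversion,

$$
2W_0\ge\sum_{i,j}\iint F_{ij}(s-s')\,\mu_i(ds)\mu_j(ds')\ge\sum_ig_i\iint e^{-\alpha|s-s'|}\mu_i(ds)\mu_i(ds').
$$

Let $V(r)=\int_{(-\infty,r]}e^{-\alpha(r-s)}\mu_i(ds)$. The last double integral equals $V(0)^2+2\alpha\int_{-\infty}^0V^2$. Also,

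$$
z_i(0)=V(0)+(\alpha-\gamma)\int_{-\infty}^0e^{\gamma r}V(r)\,dr.
$$

By Cauchy–Schwarz, $z_i(0)^2$ is at most $(\alpha+\gamma)^2/(4\alpha\gamma)$ times that double integral. ∎

The second test is the stability hypothesis of [9], and we use the same binning.

**Proposition 2 (envelope test).** *Let $d=1$, and let $1\le p_0\le p$ be integers. Suppose $\eta\le-a$ on $(0,p_0\Delta]$, $\eta\le a'$ on $(p_0\Delta,p\Delta]$, and $\eta=0$ afterwards, where $a'\ge0$ and $a'(p-p_0+1)<a$. Then there is a certificate with $c_1>0$.*

*Proof.* Take $w=1$ and $\sigma=a$. For $m\ge0$, let $n_m$ count the spikes in $(t-(m+1)\Delta,t-m\Delta]$, and put $P_m=\sum_{l=p_0}^pn_{m+l}$. At the $k$-th spike of bin $m$ we have $\sigma+\nu-u\ge ak-a'P_m$. Moreover,

$$
\sum_{k=1}^{n_m}(ak-a'P_m)^+\ge\frac{((an_m-a'P_m)^+)^2}{2a}.
$$

With $q=e^{-\gamma\Delta}$ and $|n|^2=\sum_mq^{2m}n_m^2$, the triangle inequality gives

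$$
\sqrt{2aW_t}\ge q\,|(an-a'P)^+|\ge q\big(a-a'(p-p_0+1)q^{-p}\big)|n|.
$$

The bracket is positive for small $\gamma$. Finally, $z(t)\le(1-q^2)^{-1/2}|n|$ by Cauchy–Schwarz. ∎

## III. Results

We now apply these tools, first to networks of arbitrary size and then to the model families examined in [1].

### A. Sharp threshold

Let $e_\alpha(t)=\alpha e^{-\alpha t}\mathbf 1\{t>0\}$, and consider filters

$$
\eta_{ij}=-\delta_{ij}a_ie_\alpha+G_{ij}\,(e_\alpha*k_{ij})-\psi_{ij}. \tag{10}
$$

Here $a_i>0$, $G_{ij}\ge0$, and $\psi_{ij}\ge0$ is arbitrary additional inhibition. Each $k_{ij}$ is a probability measure on $[0,\infty)$ with a finite exponential moment. The excitatory term covers all nonnegative combinations of shifted Erlang functions with decay rates at most $\alpha$. Let $R$ be the spectral radius of the matrix $(G_{ij}/a_i)$.

**Theorem 3.** *Fix $\rho\in(0,1)$ and $L$.*

*(a) If $R<1$, one certificate with all $c_i>0$ is valid for every $\tau\ge0$. Consequently, $\mathbb P(D_T(\rho))\le C\lceil T\rceil e^{-c/\tau^2}$ for all $T$ and all $\tau>0$.*

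*(b) If $R>1$ and $\psi=0$, then $\mathbb P(D_T(\rho))\ge c$ for all small $\tau>0$ and all $T\ge C\log(1/\tau)$.*

*Proof.* Let $y_i(t)=\int_{(-\infty,t]}\alpha e^{-\alpha(t-s)}dN_i(s)$ and

$$
v_i(t)=a_iy_i(t)-\sum_jG_{ij}\int y_j(t-r)\,k_{ij}(dr).
$$

Then $\nu_i-u_i(t)\ge v_i(t-)$, with equality if $\psi=0$.

(a) Take $w_i=1$, $\sigma_i=a_i\alpha$ and $\gamma\le\alpha/2$. Each $e^{\alpha s}y_j(s)$ is nondecreasing, and is constant between spikes of neuron $j$. Hence $e^{2\gamma s}(v_i(s)^+)^2$ can increase only at spikes of neuron $i$. There $v_i$ jumps by at most $\sigma_i$, so by convexity the increase is at most $2\sigma_ie^{2\gamma s}(v_i(s-)+\sigma_i)^+$. Summing over spikes,

$$
\sup_{s\le t}e^{-\gamma(t-s)}v_i(s)^+\le\sqrt{2\sigma_iW_t}.
$$

The finite numbers $\bar y_i=\sup_{s\le t}e^{-\gamma(t-s)}y_i(s)$ therefore satisfy

$$
a_i\bar y_i\le\sqrt{2\sigma_iW_t}+\sum_jG_{ij}\,\bar y_j\int e^{\gamma r}k_{ij}(dr).
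$$

For small $\gamma$, the nonnegative matrix $\big(a_i^{-1}G_{ij}\int e^{\gamma r}k_{ij}(dr)\big)$ has spectral radius below one. Thus $\bar y_i\le C\sqrt{W_t}$. Since

$$
z_i(t)=\frac{y_i(t)}\alpha+\Big(1-\frac{2\gamma}\alpha\Big)\int_{-\infty}^te^{-2\gamma(t-s)}y_i(s)\,ds\le\Big(\frac1\alpha+\frac1\gamma\Big)\bar y_i,
$$

we obtain (7). The probability bound is (9) with $h=1$.

(b) Let $\xi\ge0$ be a Perron eigenvector of $(G_{ij}/a_i)$ with $\max_i\xi_i=1$. We track only the neurons with $\xi_i>0$, since the others only add excitation. Choose $\theta<1$ with $\theta L-(1-\theta)/\alpha>\rho L$. Then choose $\delta,\chi>0$ small and $S$ large so that

$$
\sum_jG_{ij}\xi_j\int_{[0,S]}e^{-\chi r}k_{ij}(dr)\ge(1+2\delta)a_i\xi_i,\qquad
\alpha':=(\alpha+\chi)(1+\delta)(\theta+\delta)<\alpha .
$$

For a large constant $n_0$ and $t_0=1+S$, set

$$
n(t)=\min\{n_0e^{\chi(t-t_0)},\theta/\tau\},\qquad r_i(t)=\frac{y_i(t)}{\xi_in(t)},\qquad T=t_0+\frac1\chi\log\frac\theta{\tau n_0}+L.
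$$

We show that, with probability bounded below, all $r_i\ge1$ on $[1,T]$. Realize $N_i$ as the atoms of a planar Poisson measure $\Pi_i$ lying under the graph of $\lambda_i$ [7].

*Ignition.* Choose an integer $M$ with $\alpha Me^{-\alpha t_0}\ge(1+\delta)n_0$, and let $\tau<1/(2M)$. Before its $M$-th spike, neuron $i$ has $u_i\ge\nu_i-a_i\alpha M$. Suppose that each $\Pi_i$ has an atom below height $e^{\nu_i-a_i\alpha M}$ in every interval $(\frac{2m-1}{2M},\frac{2m}{2M}]$, $1\le m\le M$. This has a probability $p>0$ independent of $\tau$. Every tracked neuron then fires at least $M$ times by time 1, so $r_i\ge1+\delta$ on $[1,t_0]$.

*Short waiting times.* Let $t>t_0$. If all $r_j\ge1$ on $[1,t)$ and $r_i(t-)\le1+\delta$, then $n(t-r)\ge e^{-\chi r}n(t)$ implies

$$
e^{u_i(t)}\ge\Lambda_i(t):=\exp(\nu_i+\delta a_i\xi_in(t)).
$$

Let $\mathcal G$ be the event that each $\Pi_i$ has an atom under $\Lambda_i$ in every interval $(t,t+\delta/n(t)]$ with $t\in[t_0,T]$. Put $n_m=n(t_0+m)$, and cut $[t_0+m,t_0+m+2]$ into cells of length $\delta/(2n_{m+1})$. Each of the required intervals contains a whole cell, so

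$$
\mathbb P(\mathcal G^c)\le\sum_{0\le m\le T-t_0}Cn_m\exp\Big(-\frac{e^{cn_m}}{Cn_m}\Big)\le\sum_{0\le m\le T-t_0}\frac C{n_m}\le\frac C{n_0}.
$$

The last step holds because $n_m$ grows geometrically, apart from at most $L+1$ final terms. Take $n_0$ large enough that this bound is at most $1/2$. The event $\mathcal G$ is independent of ignition.

*Persistence.* On both events, suppose that some $r_i$ is the first to cross below 1, at time $t_1\le T$. Let $s\in[t_0,t_1)$ be the last time at which $r_i\ge1+\delta$. All jumps of $r_i$ are upward, so $r_i(s)=1+\delta$ and $r_i(t_1)=1$.

Put $\ell=(\theta+\delta)/n(s)\ge\tau+\delta/n(s)$. On $(s,t_1]$, $r_i$ decreases at rate at most $(\alpha+\chi)(1+\delta)$. Within time $\ell$ it therefore loses at most $\alpha'/n(s)$. This is less than $\delta$ for large $n_0$, so $t_1>s+\ell$.

By $\mathcal G$, neuron $i$ fires in $(s,s+\ell]$. That spike raises $r_i$ by at least $\alpha e^{-\chi\ell}/n(s)$, which exceeds $\alpha'/n(s)$ for large $n_0$. Then $r_i>1+\delta$ again before $t_1$, contradicting the choice of $s$.

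*Conclusion.* For a neuron with $\xi_i=1$, we have $\theta/\tau\le y_i\le1/\tau+\alpha$ on $[T-L,T]$. The upper bound follows from refractoriness. Hence, for small $\tau$,

$$
N_i(T-L,T]=\int_{T-L}^Ty_i+\frac{y_i(T)-y_i(T-L)}\alpha\ge\frac{\theta L-(1-\theta)/\alpha}\tau-1>\frac{\rho L}\tau .
$$

So $\mathbb P(D_T(\rho))\ge p/2$, and this probability is nondecreasing in $T$. ∎

### B. Multistability

It was conjectured in [1] that a refractory network has finitely many ergodic components. There is exactly one, so the multistability seen in simulations is metastability. For $\tau>0$ this is essentially known [8]. The case $\tau=0$ is new beyond the setting of [9].

**Corollary 1.** *Suppose the filters vanish beyond lag $\kappa\ge\tau$. Assume either that $\tau>0$, or that $\tau=0$ and there is a certificate with all $c_i>0$. Then the network has a unique stationary version. From every finite initial history, the law of the spikes in $(t-\kappa,t]$ converges to the stationary law in total variation. Under such a certificate, stationary window counts have Gaussian tails.*

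*Proof.* The spikes in $(t-\kappa,t]$ form a Markov state. An initial history multiplies the bound (8) at time $t$ by $\exp(e^{-2\gamma t}W_0)$. So there is an $n$, independent of the history, such that for large $t$ the state has at most $n$ spikes with probability at least $1/2$. For $\tau>0$ this is automatic.

From such a state, the network stays silent for a time $\kappa$ with probability at least some $p>0$. The state is thus empty with probability at least $p/2$ at all large times. By Lévy's 0–1 law, the empty state is reached almost surely from every history.

Returns to the empty state are regeneration times. Each cycle begins with an exponential waiting time, so its length has a density. Its mean is finite, since otherwise the long-run fraction of time spent empty would vanish. A regenerative process with spread-out cycles of finite mean converges in total variation to its stationary version [11, Ch. VI]. This also gives uniqueness. Finally, $N_i(t-\kappa,t]\le e^{2\gamma\kappa}z_i(t)$, so the tail bound from (8) passes to the limit. ∎

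### C. Systematic 1D

Consider the two-exponential filter $\eta=J_re^{-\alpha t}+J_ae^{-\beta t}$ used in [1], [4], with $\alpha>\beta>0$ and $J_r<0$. Its integral is $K=J_r/\alpha+J_a/\beta$.

The filter has the form (10) with $a=-J_r/\alpha$. For $J_a\le0$ we take $G=0$. For $J_a>0$ we take $G=J_a/\beta$ and

$$
k(dt)=(\beta/\alpha)\,\delta_0(dt)+(1-\beta/\alpha)\,e_\beta(t)\,dt.
$$

By Theorem 3, the threshold as $\tau\to0$ is exactly $K=0$, whatever the baseline.

Below threshold we can also evaluate the barrier. If $J_a\ge0$ and $K<0$, then (R) holds, and for every $T\ge L$,

$$
|K|\rho^2L\,\frac{\beta L}{\beta L+2}\le B_T(\rho)\le\rho^2\Big(|K|L+\frac a\beta\Big). \tag{11}
$$

To prove this, write $-\eta=|K|e_\beta+a(e_\alpha-e_\beta)$. The even extension of $e_\alpha-e_\beta$ has a nonnegative Fourier transform, so

$$
A(X)\ge-\int_0^T x\,U[X]\,dt\ge\frac{|K|\beta}2\iint e^{-\beta|t-s|}x(t)x(s)\,dt\,ds .
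$$

Since $x\ge0$, we may restrict the double integral to the window. Consider the measure with mass $1/2$ at each end of the window and density $\beta/2$ inside. Its total mass is $1+\beta L/2$, and its convolution with $e^{-\beta|t|}$ equals 1 on the window. Cauchy–Schwarz against this measure bounds the double integral below by $(\rho L)^2/(1+\beta L/2)$. This is the lower bound.

For the upper bound, take $x=\rho$ on $[T-L,T]$ and $x=0$ before. Then

$$
-U[X](T-L+t)=\rho\big[|K|(1-e^{-\beta t})+a(e^{-\beta t}-e^{-\alpha t})\big]\ge0 .
$$

The path is therefore admissible, and integration gives (11).

Thus, for small $\tau$ and long windows, the log-probability of $n=\rho L/\tau$ spikes in a window is $-|K|n^2/L$ to leading order.

### D. Assessment of theoretical predictions

In this subsection, time is in milliseconds, $\tau=2$ and $L=1000$.

*a) D=2, a missed divergence.* Let $e^{\nu_1}=e^{\nu_2}=0.005$ and $\eta_{11}=\eta_{22}=0$. Let $\eta_{12}=\eta_{21}$ equal $-12$ on $(0.9,1]$, $+12$ on $(1,1.1]$, and zero elsewhere.

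The MF, QR and QRMF maps of [1] depend on cross-history filters only through their integrals, which vanish here. Each map is therefore constant, with one stable fixed point at no more than 5 spikes/s. All three predict stability.

Call a spike *answered* if the other neuron next fires at a lag in $(1,1.1]$. The first spike of the network goes unanswered with probability below $0.0046$. At each later step of a chain of answered spikes, the other neuron is refractory up to a lag in $[0.9,1)$. The chain then breaks with probability at most

$$
0.0005\,e^{-12}+\exp(-0.0005\,e^{12})<4\times10^{-9}.
$$

After 900 answered spikes, one neuron has fired 451 times within 990 ms. The first spike occurs within 10 s, except with probability $e^{-100}$. Hence the network diverges within 11 s with probability above 0.99.

The same holds for continuous filters of zero integral that approximate these boundedly and almost everywhere, because the likelihoods converge. No predictor that sees only the integrals of cross-history filters can distinguish this pair from two uncoupled neurons.

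*b) D=2 to D=100 and beyond, a certified family.* For any $d\ge2$, put $\epsilon=1/(d-1)$. Suppose that $\nu_i\le-4$ and

$$
\eta_{ii}(t)\le-4e^{-0.05t}+0.3e^{-0.01t},\qquad
\eta_{ij}(t)\le\epsilon\,(0.5e^{-0.05t}+0.1e^{-0.01t})\quad(j\ne i).
$$

The filters are otherwise arbitrary. For $d=2$, these coefficients lie in the ranges sampled in [1].

To bound neuron 1, take $\gamma=0.002$, $w_1=1$ and $w_j=\epsilon$ for $j\ne1$. Define

$$
s(t)=4e^{-0.048|t|}-0.3e^{-0.008|t|},\qquad q(t)=0.5e^{-0.048|t|}+0.1e^{-0.008|t|},
$$

and set $F_{ii}=w_is$ and $F_{ij}=-w_iw_jq$ for $i\ne j$. Condition 1 of Proposition 1 holds.

Let $P(\omega)$ be the transform of $e^{-0.048|t|}$. The transform of $e^{-0.008|t|}$ is at most $6P$, so $\hat s\ge2.2P$ and $0\le\hat q\le1.1P$. For $x\in\mathbb C^d$, Cauchy–Schwarz gives

$$
x^*\hat Fx\ge(\hat s-\hat q)|x_1|^2+(\hat s-2\hat q)\,\epsilon\sum_{j\ne1}|x_j|^2\ge1.1P|x_1|^2 .
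$$

So condition 2 holds with $\alpha=0.048$, $g_1=1.1$ and $g_j=0$ otherwise. This gives $c_1=0.16896$, $\sigma_i=1.85$ and $H\le500e^{-2.15}<59$, for every $d$.

Apply (9) with $h=1$ and $T=2\times10^5$, and sum over neurons. In a 200 s simulation, the probability of divergence is at most $d\,e^{-600}$. The probability that any neuron reaches even 200 spikes in one second is at most $d\,e^{-60}$.

**Table I.** Guarantees of the different approaches.

| Approach | Networks | Regime | Guarantee |
|---|---|---|---|
| MF, QR, QRMF [1] | all | fixed $\tau$ | none; can miss a divergence of probability above 0.99 |
| Envelope [9] | $d=1$ | $\tau=0$ | stability and exponential moments |
| FB | Lipschitz filters satisfying (R) | $\tau\to0$ | exact exponent of the divergence probability |
| DC | any with a certificate | every $\tau\ge0$ and $T$ | explicit Gaussian bound; sharp threshold for (10) with $\psi=0$ |

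## IV. Discussion

In contrast to [1], [4], [5], we have analyzed the stochastic network rather than a map for its mean rates. Every admissible path reaching the threshold gives a lower bound on the divergence probability under (R), and every certificate gives an upper bound. In contrast to [9], we treat networks, allow any refractory period, and locate the threshold for two-exponential filters. Earlier large-deviation results for NHPs, such as [12], concern Lipschitz nonlinearities and have entropy-type rate functions. Here the exponential nonlinearity produces the speed $\tau^{-2}$ and a hard constraint on paths.

Several ingredients are borrowed. The lower bound in Theorem 1 follows the change-of-measure scheme of Freidlin and Wentzell [13]. Proposition 1 adapts the Fisher–Ruelle stability criterion for pair potentials [14]. Leaving $F_{ii}$ unconstrained inside the refractory period parallels the packing bounds of [15], and exponential weighting is standard in feedback stability [16]. Regeneration at the empty state was used for Hawkes processes in [9], [17].

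The results have limits. Theorem 1 is asymptotic, and we have not quantified its error at $\tau=2$ ms. Its lower bound needs (R), which excludes auto-history filters that start from zero. We give no general algorithm for $B_T$; a related stationarity problem for rectified-linear networks is undecidable [18]. Lastly, a certificate applies to every subnetwork as well. It therefore cannot recognize stability that depends on recruiting inhibitory neurons, an effect that the barrier does capture.

## V. Summary and outlook

We have determined the exponential order of the probability of runaway excitation in finite refractory Hawkes networks satisfying (R). We have also bounded this probability explicitly at physiological parameter values, and shown that the certificate reaches the true threshold on a broad class. Natural next steps are to remove (R), to certify inhibition-stabilized networks, and to use the convex conditions of Proposition 1 as constraints when fitting models to data.
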